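\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\title{A short proof of the braid group action for the redotted Webster algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gpmod}{\textrm{-}\mathrm{gpmod}}
\newcommand{\sh}[1]{\langle #1 \rangle}
\newcommand{\sing}{{}^{\emptyset}\mathcal{R}^{\hat{1}}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Khovanov and Sussan that the Hecke category, and with it the braid group, acts by bimodules over the redotted Webster algebra $W(n,1)$. A splitting of a free module of rank two replaces the construction of diagrammatic maps and the verification of their relations.
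\end{abstract}

\maketitle
\baselineskip 14pt
\tableofcontents

\section{Introduction}

Soergel bimodules \cite{Soe} over $R=\Bbbk[x_1,\ldots,x_n]$ have a presentation by planar diagrams, the Hecke category $\mathcal{H}$ of \cite{EK}. Rouquier \cite{Ro} found complexes of these bimodules that satisfy the braid relations. Khovanov and Sussan \cite{KS} carried this structure from $R$ to the redotted Webster algebra $W=W(n,1)$, whose diagrams have $n$ red strands and one black strand. They introduce $W$-bimodules $W_i$, write down a map for each kind of vertex in $\mathcal{H}$, show that these maps are well defined, and check the relations of $\mathcal{H}$ on generators. The theorem of Elias and Krasner \cite{EKr} then gives a braid group action.

Khovanov, Lauda, Sussan and Yonezawa \cite{KLSY} extended the action to any number of black strands by constructing a $2$-representation of categorified $\mathfrak{gl}_m$. Webster \cite{We} obtained that $2$-representation from convolution of equivariant perverse sheaves. Qi, Sussan and Yonezawa \cite{QSY} proved a $p$-DG version for one black strand by explicit calculation with the bimodules. Here we return to the original theorem and pass from $R$ to $W$ by elementary module theory. We do not treat more than one black strand.

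In Section~\ref{secalgebra} we recall $W$ and the $W_i$. In Section~\ref{secproperties} we realize $W$ as the endomorphism algebra of the $R[y]$-module
\[
P=\bigoplus_{j=1}^n R[y]/(y-x_1)\cdots(y-x_j)\,\sh{-j},
\]
and we decompose $P$ over the subring of polynomials symmetric in $x_i,x_{i+1}$ (Lemma~\ref{keylemma}).

Sections~\ref{secsingular} and~\ref{secdeformation} recover the two structural theorems of \cite{KS}. The first no longer depends on Williamson's classification or homomorphism formula \cite{Wi}. Neither is needed for the braid group action.

\begin{thm}
The category $W\gpmod$ is equivalent to the category $\sing$ of singular Soergel bimodules. The algebra $W$ is free over $R$, and $W/(x_1,\ldots,x_n)\cong A_n^!$.
\end{thm}

In Section~\ref{secbraid} we prove the main result.

\begin{thm}
There is a monoidal functor from $\mathcal{H}$ to graded $W$-bimodules taking $(i_1,\ldots,i_r)$ to $W_{i_1}\otimes_W\cdots\otimes_W W_{i_r}$. The complexes $\sigma_i=(W\to W_i\sh{-1})$ and $\sigma_i^{-1}=(W_i\sh{1}\to W)$ are mutually inverse and satisfy the braid relations up to homotopy. The resulting action on $Kom(W\gpmod)$ extends to braid cobordisms and categorifies the Burau representation.
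\end{thm}

The functor is given by one formula,
\[
F(B)=\Hom_{R[y]}(P,B\otimes_R P).
\]
It is visibly functorial in the Soergel bimodule $B$, so there are no maps to construct and no relations to check. What must be proved is that $F$ is monoidal and that it takes the generating bimodule $B_i$ to $W_i$. Each follows from Lemma~\ref{keylemma} in a few lines, without a basis of $W_i$. We also show that $F$ agrees on morphisms with the functor of \cite{KS}, and that the proof works without the cyclotomic relation. The results we quote (Theorem~\ref{classical}) concern the polynomial ring alone, and \cite{KS} relies on them as well.

Several ingredients come from earlier work. The summands of $P$, the isomorphism $W\cong\End(P)$ and the first formula of Corollary~\ref{stable} are in \cite[Sections 4 and 6]{KS}, where they play no part in the construction of the functor. We reprove them. Modules of the same shape as $P$ occur as cluster tilting objects in \cite{BIKR}. The plan of transporting a known action to bimodules over an endomorphism algebra is the one Webster follows in \cite{We}, with Ext groups of sheaves and the decomposition theorem. Our contribution is to observe that $P$ already splits over the invariant subring, and that this alone gives the functor and identifies its values.

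\section{The algebra $W(n,1)$}
\label{secalgebra}

\subsection{Conventions}
As in \cite{KS}, the field $\Bbbk$ is infinite and of characteristic different from $2$. We use this only when quoting Theorem~\ref{classical}. Let $A=R[y]$, with all variables in degree two, and put
\[
u_j=y-x_j, \qquad f_j=u_1\cdots u_j, \qquad f_0=1.
\]
The group $S_n$ permutes the $x_j$ and fixes $y$. We write $R^i$ and $A^i=R^i[y]$ for the invariants of the simple transposition $s_i$. Note that $f_j\in A^i$ for $j\neq i$.

All modules are graded, $\sh{1}$ raises degrees by one, and $\Hom$ is the span of the homogeneous maps of all degrees. We write $E\gpmod$ for the category of finitely generated graded projective left $E$-modules, and $Kom$ for the homotopy category.

Maps of modules over $A$ and its subrings are \emph{composed from left to right}: $\phi\chi$ means first $\phi$, then $\chi$. Thus $X$ is a right $\End(X)$-module and $\Hom(X,M)$ is a left $\End(X)$-module.

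Let $\add X$ be the category of direct summands of finite direct sums of shifts of $X$. Our functors and natural transformations are additive and commute with shifts. Consequently
\begin{equation}
\label{principle}
\text{a natural transformation invertible on $X$ is invertible on $\add X$.}
\end{equation}
A standard instance (see \cite[Section II.2]{ARS}) is that $\Hom(X,-)$ is fully faithful on $\add X$. Since idempotents split, it is an equivalence $\add X\to\End(X)\gpmod$.

\subsection{Generators and relations}
Take the path algebra, with coefficients in $A$, of the quiver
\[
0\rightleftarrows 1\rightleftarrows\cdots\rightleftarrows n.
\]
Arrows have degree one. Let $e_j$ be the idempotent at the vertex $j$, and let $p_{ab}=e_ap_{ab}e_b$ be the shortest path from $a$ to $b$. The algebra $\widetilde{W}=\widetilde{W}(n,1)$ is the quotient by the relations
\begin{equation}
\label{relations}
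p_{j-1,j}\,p_{j,j-1}=u_je_{j-1}, \qquad p_{j,j-1}\,p_{j-1,j}=u_je_j \qquad (1\leq j\leq n).
\end{equation}
The algebra $W=W(n,1)$ is the quotient of $\widetilde{W}$ by the cyclotomic relation $e_0=0$.

This is the algebra of \cite[Section 2]{KS}. The idempotent $e_j$, called $e_{j+1}$ there, has $j$ red strands to the left of the black strand. The variable $x_j$ is a dot on the $j$-th red strand, $y$ is a dot on the black strand, and the arrows are crossings:
\[
\begin{tikzpicture}[scale=.8]
\draw (-1.2,.5) node{$p_{j-1,j}=$};
\draw[red,thick] (0,0) -- (1,1);
\draw[thick,dashed] (1,0) -- (0,1);
\draw (0,-.3) node{$j$};
\draw (3.8,.5) node{$p_{j,j-1}=$};
\draw[thick,dashed] (5,0) -- (6,1);
\draw[red,thick] (6,0) -- (5,1);
\draw (6,-.3) node{$j$};
\end{tikzpicture}
\]
With one black strand, the local relations say exactly that dots are central and that double crossings resolve as in \eqref{relations}.

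\subsection{The bimodules $W_i$}
Let $1\leq i\leq n-1$ and $\hat{e}_i=1-e_i$. The diagrams in which the red strands $i$ and $i+1$ are fused form a subalgebra $W^i\subset\hat{e}_iW\hat{e}_i$. It is generated by the $A^ie_j$ for $j\neq i$, the arrows avoiding the vertex $i$, and the crossings $p_{i-1,i+1}$ and $p_{i+1,i-1}$ with the fused strand. Since $A^i$ contains $u_iu_{i+1}$ and every $u_j$ with $j\neq i,i+1$, the relations \eqref{relations} give
\begin{equation}
\label{subalgebra}
W^i=\sum_{a,b\neq i}A^ip_{ab}.
\end{equation}
The bimodule of \cite[Section 8.1]{KS}, with the idempotents displayed as in \cite[Section 4.1]{QSY}, is
\[
W_i=W\hat{e}_i\otimes_{W^i}\hat{e}_iW\,\sh{-1}.
\]

\section{Properties of $W(n,1)$}
\label{secproperties}

\subsection{A representation}
Let $P_j=(A/f_jA)\sh{-j}$, so that $P_0=0$ and $P=\bigoplus_jP_j$.

\begin{prop}
\label{endP}
Let $p_{j-1,j}$ act as multiplication by $u_j$ from $P_{j-1}$ to $P_j$, and let $p_{j,j-1}$ act as the projection $P_j\to P_{j-1}$. This gives an isomorphism of graded $A$-algebras $W\cong\End_A(P)$. Up to shift, $e_aWe_b\cong A/f_{\min(a,b)}A$.
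\end{prop}

\begin{proof}
These maps have degree one and satisfy \eqref{relations}, and $P_0=0$. So $W$ acts on $P$. Put $c=\min(a,b)$. The path $p_{ab}$ acts as multiplication by $f_b/f_c$.

Multiplication by $g\in A$ defines a map $P_a\to P_b$ exactly when $f_b$ divides $f_ag$, that is, when $f_b/f_c$ divides $g$. Hence the $A$-module $\Hom_A(P_a,P_b)$ is generated by the image of $p_{ab}$ and has annihilator $f_cA$. In $W$, the relations give $e_aWe_b=Ap_{ab}$ and $f_cp_{ab}=p_{a0}p_{0b}=0$. Therefore $e_aWe_b\to\Hom_A(P_a,P_b)$ is bijective.
\end{proof}

\subsection{Restriction to invariants}
Fix $i$. Let $\Res$ be restriction from $A$ to $A^i$, and let $\Ind=A\otimes_{A^i}-$ be its left adjoint. Define
\[
Q_j=(A^i/f_jA^i)\sh{-j}\quad(j\neq i), \qquad Q=\bigoplus_{j\neq i}Q_j.
\]
Then $\Ind Q_j=P_j$ and $\Ind Q=P\hat{e}_i$. Everything that follows rests on the next lemma.

\begin{lemma}
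\label{keylemma}
The module $\Res P$ lies in $\add Q$. More precisely,
\[
\Res P_i\cong Q_{i+1}\sh{1}\oplus Q_{i-1}\sh{1}, \qquad
\Res P_j\cong Q_j\oplus Q_j\sh{2}\quad(j\neq i).
\]
\end{lemma}

\begin{proof}
Both $\{1,u_i\}$ and $\{u_{i+1},1\}$ are bases of $A$ over $A^i$. Multiplying the second by $f_i$, we get
\begin{equation}
\label{splitting}
A=A^i\oplus A^iu_i, \qquad f_iA=f_{i+1}A^i\oplus f_{i-1}A^iu_i.
\end{equation}
For $j\neq i$ we have $f_jA=f_jA^i\oplus f_jA^iu_i$. Now take quotients.
\end{proof}

If $B$ is an $R$-bimodule and $M$ is an $A$-module, then $B\otimes_RM$ is an $A$-module, with $R$ acting on the left of $B$ and $y$ acting on $M$. For $B_i=R\otimes_{R^i}R\sh{-1}$, the equality $A=R\otimes_{R^i}A^i$ gives
\begin{equation}
\label{indres}
B_i\otimes_RM=\Ind\Res M\,\sh{-1}.
\end{equation}
Let $\mathcal{R}$ be the category of Soergel bimodules, that is, of summands of finite sums of shifts of the bimodules $B_{\bf i}=B_{i_1}\otimes_R\cdots\otimes_RB_{i_r}$, $r\geq0$. Applying $\Ind$ to Lemma~\ref{keylemma} yields the following.

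\begin{corollary}
\label{stable}
We have $B_i\otimes_RP_i\cong P_{i+1}\oplus P_{i-1}$, and $B_i\otimes_RP_j\cong P_j\sh{-1}\oplus P_j\sh{1}$ for $j\neq i$. Hence $B\otimes_R-$ preserves $\add P$ for every $B$ in $\mathcal{R}$.
\end{corollary}

\subsection{The subalgebra $W^i$}

\begin{prop}
\label{endQ}
The functor $\Ind$ maps $\End_{A^i}(Q)$ isomorphically onto the subalgebra $W^i$ of $\End_A(P\hat{e}_i)=\hat{e}_iW\hat{e}_i$.
\end{prop}

\begin{proof}
The map is injective because $A$ is free over $A^i$. The divisibility argument of Proposition~\ref{endP}, applied in $A^i$, shows that $\Hom_{A^i}(Q_a,Q_b)$ is generated over $A^i$ by multiplication by $f_b/f_{\min(a,b)}$. This map induces $p_{ab}$, so the image is \eqref{subalgebra}.
\end{proof}

\section{Singular Soergel bimodules}
\label{secsingular}

\subsection{Definitions}
For $J\subset\{1,\ldots,n-1\}$, let $R^J$ and $A^J$ be the invariants of the group $S_J$ generated by the $s_j$ with $j\in J$. Put $\hat{1}=\{2,\ldots,n-1\}$. The category $\sing$ of \cite{Wi} consists of the summands of finite sums of shifts of the $(R,R^{\hat{1}})$-bimodules
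\begin{equation}
\label{singularBS}
R\otimes_{R^{J_1}}R^{I_1}\otimes_{R^{J_2}}\cdots\otimes_{R^{J_r}}R^{I_r},
\qquad J_1\supset I_1\subset J_2\supset\cdots\subset J_r\supset I_r=\hat{1}.
\end{equation}

The ring $\Lambda=R^{S_n}$ acts in the same way on both sides of these bimodules. Since $R^{\hat{1}}$ has the $\Lambda$-basis $1,x_1,\ldots,x_1^{n-1}$, we have $R\otimes_\Lambda R^{\hat{1}}\cong A/f_nA$, with $1\otimes x_1$ corresponding to $y$. So $\sing$ is a full subcategory of the category of $A$-modules. In these terms the bimodule $R$ is $P_1\sh{1}$.

\subsection{Results}
Lemma~\ref{keylemma} has an analogue for each $J$.

\begin{lemma}
\label{parabolic}
The functor $R\otimes_{R^J}-=A\otimes_{A^J}-$ preserves $\add P$.
\end{lemma}

\begin{proof}
Given $j$, let $a\leq j\leq b$ be the nearest integers outside $J$. Then $f_a,f_b\in A^J$. It suffices to show that over $A^J$ the module $P_j$ is a finite sum of shifts of $A^J/f_aA^J$ and $A^J/f_bA^J$. If $j\notin J$, this holds because $A$ is free of finite rank over $A^J$.

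Let $j\in J$, and put $g=f_j/f_a$, $h=f_b/f_a$ and $D=A^J/hA^J$. For $a<l\leq j$, the substitution $y=x_l$ identifies $A/u_lA$ with $R$. It identifies $D$ with $R^J[x_l]$, the invariant ring of the stabilizer of $l$ in $S_J$. This stabilizer is generated by transpositions, so $A/u_lA$ is free over $D$. The iterated extension $A/gA$ is then free over $D$ too.

Lift a homogeneous $D$-basis of $A/gA$ to homogeneous elements $v_1,\ldots,v_r$ of $A$. By the graded Nakayama lemma they extend to a homogeneous $A^J$-basis $v_1,\ldots,v_N$ of $A$. Subtracting combinations of $v_1,\ldots,v_r$, we arrange that $v_{r+1},\ldots,v_N$ lie in $gA$. Then $gA$ has the basis $hv_1,\ldots,hv_r,v_{r+1},\ldots,v_N$. Hence $f_jA$ has the basis $f_bv_1,\ldots,f_bv_r,f_av_{r+1},\ldots,f_av_N$, as required.
\end{proof}

\begin{theorem}
\label{equivalence}
We have $\sing=\add P$. Hence $\Hom_A(P,-)$ is an equivalence from $\sing$ to $W\gpmod$.
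\end{theorem}

\begin{proof}
Each $R^I$ is a summand of $R$ as an $R^I$-module. So \eqref{singularBS} is a summand of $R\otimes_{R^{J_1}}R\otimes_{R^{J_2}}\cdots\otimes_{R^{J_r}}P_1\sh{1}$, which lies in $\add P$ by Lemma~\ref{parabolic}. Conversely, $\sing$ contains $P_1$ and is stable under each $B_i\otimes_R-$. By Corollary~\ref{stable} it contains every $P_j$. The last assertion follows from Proposition~\ref{endP}.
\end{proof}

\section{Deforming $A_n^!$}
\label{secdeformation}

Write paths as sequences of vertices. The algebra $A_n^!$ is the path algebra over $\Bbbk$ of $1\rightleftarrows\cdots\rightleftarrows n$, subject to $(j|j-1|j)=(j|j+1|j)$ for $1\leq j<n$, where $(1|0|1)$ means zero.

\begin{theorem}
The algebra $W$ is free over its central subalgebra $R$, and $W/(x_1,\ldots,x_n)\cong A_n^!$.
\end{theorem}

\begin{proof}
Freeness follows from Proposition~\ref{endP}, because each $f_j$ is monic in $y$. In the quotient every $u_j$ equals $y$. By \eqref{relations}, the quotient is therefore obtained from $A_n^!$ by adjoining a central variable $y$ and equating it to $z=\sum_j(j|j-1|j)$. But $z$ is already central in $A_n^!$: its product with an arrow $(a|b)$, on either side, is $(a|b|a|b)$.
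\end{proof}

\section{The braid group action}
\label{secbraid}

\subsection{The Hecke category}
Let $m_i\colon B_i\sh{1}\to R$ be multiplication, and let $\Delta_i\colon R\to B_i\sh{-1}$ send $1$ to $x_i\otimes1-1\otimes x_{i+1}$. The Rouquier complexes are
\[
C_i=\bigl(R\xrightarrow{\Delta_i}B_i\sh{-1}\bigr), \qquad
C_i^{-1}=\bigl(B_i\sh{1}\xrightarrow{m_i}R\bigr),
\]
with $B_i$ in cohomological degree zero. The objects of $\mathcal{H}$ are sequences ${\bf i}=(i_1,\ldots,i_r)$ in $\{1,\ldots,n-1\}$. Its morphisms are combinations of planar graphs, modulo relations whose form we will not need. We quote the following facts about $R$-bimodules.

\begin{theorem}
\label{classical}
\leavevmode
\begin{enumerate}
\item \cite{EK} There is a linear monoidal functor from $\mathcal{H}$ to $R$-bimodules which takes ${\bf i}$ to $B_{\bf i}$ and the univalent vertices to $m_i$ and $\Delta_i$.
\item \cite{Ro} With products taken over $R$, there are homotopy equivalences $C_iC_i^{-1}\simeq R\simeq C_i^{-1}C_i$, $C_iC_j\simeq C_jC_i$ for $|i-j|>1$, and $C_iC_{i+1}C_i\simeq C_{i+1}C_iC_{i+1}$.
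\item \cite[Theorem 1]{EKr} Sending a braid word to the corresponding product of the $C_i^{\pm1}$ extends to a functor from combinatorial braid cobordisms to the homotopy category of $\mathcal{R}$, in which we allow chain maps of all degrees.
\end{enumerate}
\end{theorem}

\subsection{Algebraic description of the functor}
For an $A$-module $M$ and a Soergel bimodule $B$, set
\[
G(M)=\Hom_A(P,M), \qquad F(B)=G(B\otimes_RP).
\]
By Proposition~\ref{endP}, $G(M)$ is a left $W$-module and $F(B)$ is a $W$-bimodule, with $w\cdot\phi\cdot w'=w\,\phi\,(1_B\otimes w')$. A bimodule map $\alpha\colon B\to B'$ induces the map $F(\alpha)\colon\phi\mapsto\phi\,(\alpha\otimes1_P)$.

\begin{prop}
\label{monoidal}
The functor $F$ is monoidal, and each $F(B)$ is finitely generated and projective as a left $W$-module. For $M$ in $\add P$ there is a natural isomorphism $F(B)\otimes_WG(M)\cong G(B\otimes_RM)$.
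\end{prop}

\begin{proof}
Composition gives a map
\[
\mu\colon F(B)\otimes_WG(M)\to G(B\otimes_RM), \qquad \phi\otimes\chi\mapsto\phi\,(1_B\otimes\chi),
\]
natural in $B$ and $M$. For $M=P$ it is the isomorphism $F(B)\otimes_WW\cong F(B)$. By \eqref{principle} it is invertible on $\add P$.

By Corollary~\ref{stable}, the module $M=B'\otimes_RP$ lies in $\add P$ for every $B'$ in $\mathcal{R}$. So $F(B')=G(M)$ lies in $W\gpmod$, and $\mu$ is a natural isomorphism
\[
F(B)\otimes_WF(B')\cong F(B\otimes_RB').
\]
It is right $W$-linear by naturality in $M$. It is associative, since both bracketings send $\phi\otimes\phi'\otimes\phi''$ to $\phi\,(1\otimes\phi')(1\otimes1\otimes\phi'')$. Finally $F(R)=W$, and $\mu$ is the action map when $B$ or $B'$ is $R$.
\end{proof}

\begin{prop}
\label{identify}
There is an isomorphism of graded bimodules $W_i\cong F(B_i)$. For $j\neq i$ it takes $e_j\otimes e_j$ to the map $P_j\to\Ind\Res P_j$, $1\mapsto1\otimes1$.
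\end{prop}

\begin{proof}
Identify $W^i$ with $\End_{A^i}(Q)$ by Proposition~\ref{endQ}. For an $A^i$-module $N$, composition gives a natural map of left $W$-modules
\[
\Hom_A(P,\Ind Q)\otimes_{W^i}\Hom_{A^i}(Q,N)\to\Hom_A(P,\Ind N),
\qquad \phi\otimes\chi\mapsto\phi\,\Ind(\chi).
\]
It is invertible for $N=Q$. By \eqref{principle} and Lemma~\ref{keylemma} it is invertible for $N=\Res P$, and in that case it is right $W$-linear by naturality.

The first factor is $W\hat{e}_i$. By adjunction, the second is the $(W^i,W)$-bimodule $\Hom_A(\Ind Q,P)=\hat{e}_iW$. The target is $F(B_i)\sh{1}$ by \eqref{indres}. The adjunction matches $e_j$ with the map $Q_j\to\Res P_j$, $1\mapsto1$, which gives the last statement.
\end{proof}

\subsection{Main results}
By Propositions~\ref{monoidal} and~\ref{identify} we may identify $F(B_{\bf i})$ with $W_{\bf i}=W_{i_1}\otimes_W\cdots\otimes_WW_{i_r}$.

\begin{theorem}
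\label{main}
There is a linear monoidal functor from $\mathcal{H}$ to graded $W$-bimodules taking ${\bf i}$ to $W_{\bf i}$.
\end{theorem}

\begin{proof}
Compose the functor of Theorem~\ref{classical}(1) with $F$.
\end{proof}

Put $\iota_i=F(\Delta_i)$ and $\epsilon_i=F(m_i)$, and define
\[
\sigma_i=F(C_i)=\bigl(W\xrightarrow{\iota_i}W_i\sh{-1}\bigr), \qquad
\sigma_i^{-1}=F(C_i^{-1})=\bigl(W_i\sh{1}\xrightarrow{\epsilon_i}W\bigr).
\]
Section~\ref{secmaps} shows that these are the complexes of \cite{KS}.

\begin{corollary}
\label{braid}
Tensoring with $\sigma_i^{\pm1}$ gives endofunctors of $Kom(W\gpmod)$ with
\begin{enumerate}
\item $\sigma_i\sigma_i^{-1}\cong\Id\cong\sigma_i^{-1}\sigma_i$,
\item $\sigma_i\sigma_j\cong\sigma_j\sigma_i$ for $|i-j|>1$,
\item $\sigma_i\sigma_{i+1}\sigma_i\cong\sigma_{i+1}\sigma_i\sigma_{i+1}$.
\end{enumerate}
These isomorphisms come from homotopy equivalences of complexes of bimodules, and the action extends to a functor on braid cobordisms.
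\end{corollary}

\begin{proof}
The terms of $\sigma_i^{\pm1}$ are finitely generated projective left modules, so tensoring with them preserves $W\gpmod$. An additive monoidal functor induces a monoidal functor on homotopy categories of bounded complexes. Apply $F$ to parts (2) and (3) of Theorem~\ref{classical}.
\end{proof}

By Proposition~\ref{monoidal}, the equivalence $G$ of Theorem~\ref{equivalence} intertwines $C_i^{\pm1}$ with $\sigma_i^{\pm1}$. So this action is Rouquier's action on $Kom(\sing)$, written in terms of $W$.

\subsection{Bimodule homomorphisms}
\label{secmaps}
We now compare $F$ with the functor of \cite{KS}. For $v=g_0\otimes\cdots\otimes g_r$ in $B_{\bf i}$, with all $g_l\in R$, let $[v]=g_0e_n\otimes\cdots\otimes g_re_n\in W_{\bf i}$, and extend linearly. This is the red diagram of $v$ with a vertical black strand added on the far right.

\begin{prop}
\label{rigid}
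Let $\alpha\colon B_{\bf i}\to B_{\bf j}$ be a map of $R$-bimodules. Then $F(\alpha)$ is the only map of $W$-bimodules $W_{\bf i}\to W_{\bf j}$ that sends every $[v]$ to $[\alpha(v)]$.
\end{prop}

\begin{proof}
By Proposition~\ref{identify} and the formula for $\mu$, the element $[v]$ is the map $P_n\to B_{\bf i}\otimes_RP_n$, $1\mapsto v\otimes1$. So $F(\alpha)$ has the stated property, and the $[v]$ span $e_nW_{\bf i}e_n$ over $\Bbbk[y]$.

The difference $\delta$ of two maps with this property thus vanishes on $e_nW_{\bf i}e_n$. For $\phi\in e_aW_{\bf i}e_b$ we get
\[
p_{na}\,\delta(\phi)\,(1\otimes p_{bn})=\delta(p_{na}\cdot\phi\cdot p_{bn})=0.
\]
The map $p_{na}\colon P_n\to P_a$ is surjective. The map $p_{bn}\colon P_b\to P_n$ is injective, and stays so after tensoring with the free right $R$-module $B_{\bf j}$. Hence $\delta(\phi)=0$.
\end{proof}

The maps of \cite[Section 8.3]{KS} are given by the classical formulas of \cite{EK} whenever the black strand stays away from the red strands involved. By Proposition~\ref{rigid}, they are the images under $F$ of the classical maps. So Theorem~\ref{main} produces the same functor as \cite{KS}.

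Explicit formulas are easy to read off. Proposition~\ref{identify} gives $\epsilon_i(w\otimes w')=ww'$. The element $\iota_i(e_j)$ is the map sending $1\in P_j$ to
$x_i\otimes1-1\otimes x_{i+1}=u_{i+1}\otimes1-1\otimes u_i$. Therefore
\begin{align*}
\iota_i(e_j)&=x_ie_j\otimes e_j-e_j\otimes x_{i+1}e_j \qquad (j\neq i),\\
\iota_i(e_i)&=p_{i,i+1}\otimes p_{i+1,i}-p_{i,i-1}\otimes p_{i-1,i}.
\end{align*}

\subsection{The Burau representation}
The algebra $W$ is non-negatively graded, with degree zero part $\bigoplus_{j=1}^n\Bbbk e_j$. So $K_0(W\gpmod)$ is free over $\mathbb{Z}[q^{\pm1}]$ on the classes of the modules $We_j=G(P_j)$, where $q$ acts as $\sh{1}$.

\begin{corollary}
With $t=q^2$, the operators $t[\sigma_i]$ form the unreduced Burau representation.
\end{corollary}

\begin{proof}
Put $c_j=q^j[We_j]$, so that $c_0=0$. By Proposition~\ref{monoidal} and Corollary~\ref{stable}, the operator $t[\sigma_i]=q[W_i]-t$ fixes $c_j$ for $j\neq i$ and sends $c_i$ to $tc_{i-1}-tc_i+c_{i+1}$. In the basis $d_j=c_j-c_{j-1}$ it acts by
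\[
d_i\mapsto(1-t)d_i+d_{i+1}, \qquad d_{i+1}\mapsto td_i,
\]
and fixes the other $d_j$. This is the Burau matrix.
\end{proof}

\subsection{Omitting the cyclotomic relation}
Define $\widetilde{W}^i$ and $\widetilde{W}_i$ by the formulas of Section~\ref{secalgebra}, with $\widetilde{W}$ in place of $W$.

\begin{prop}
Theorem~\ref{main} and Corollary~\ref{braid} hold for $\widetilde{W}$.
\end{prop}

\begin{proof}
Replace modules by pairs $(M'\subset M)$ of a module and a submodule, with maps required to preserve the submodules. The functors $\Res$, $\Ind$ and $B\otimes_R-$ for $B$ in $\mathcal{R}$ are exact, so they act on pairs, and $\Ind$ is still left adjoint to $\Res$. Replace $P_j$ and $Q_j$ by
\[
\widetilde{P}_j=(f_jA\subset A)\sh{-j}, \qquad \widetilde{Q}_j=(f_jA^i\subset A^i)\sh{-j},
\]
now including $j=0$.

Multiplication by $g$ is a map $\widetilde{P}_a\to\widetilde{P}_b$ exactly when $f_b$ divides $f_ag$. Thus $\Hom(\widetilde{P}_a,\widetilde{P}_b)$ is the free $A$-module on the image of $p_{ab}$. Since $e_a\widetilde{W}e_b=Ap_{ab}$, we get $\widetilde{W}\cong\End(\bigoplus_j\widetilde{P}_j)$. Lemma~\ref{keylemma} holds for pairs, because its proof splits $A$ and $f_jA$ simultaneously. The proofs of Corollary~\ref{stable} and of Propositions~\ref{endQ}, \ref{monoidal} and~\ref{identify} now apply word for word, and the two results follow as before.
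\end{proof}

\end{document}
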